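\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\def\nn{\nonumber}
\def\pa{\partial}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\sH{\mathsf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\LARGE\bf Minimal independent couplings\\ \vskip 0.25cm at all orders of $\alpha'$}
\vskip 1.25cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We find a minimal basis for the couplings of the metric, $B$-field and dilaton at every order $\alpha'^n$, $n\geq2$, and in every dimension $D\geq4$. The basis consists of the algebraic invariants of three explicit towers of traceless tensors. No field redefinition, total derivative or differential Bianchi identity relates these invariants, and their number is given exactly by one integral over $O(D)$. For $D\geq 2n+4$ the number does not depend on $D$. In this range the integral reproduces the known 60 and 872 couplings even under $B\to-B$ at orders $\alpha'^2$ and $\alpha'^3$, and the known 13 and 477 odd ones. At order $\alpha'^4$ it gives 22483 even and 18969 odd couplings.
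\end{abstract}
\end{titlepage}
\tableofcontents

\section{Introduction}

Well below the string scale, the metric, $B$-field and dilaton are governed by an effective action whose classical part is a power series in $\alpha'$. Its coefficients can be obtained from scattering amplitudes, from the sigma model or from dualities. In each case one needs an ansatz which is complete, and in which no term can be removed by field redefinitions, integrations by parts or Bianchi identities.

Such minimal bases have been found one order at a time. There are 8 couplings at order $\alpha'$ \cite{MT}. Among the couplings even under $B\to-B$, Garousi and Razaghian found 60 independent ones at order $\alpha'^2$ \cite{GR}, and Garousi found 872 at order $\alpha'^3$ \cite{G3}. The odd couplings at these two orders number 13 \cite{Godd2} and 477 \cite{Godd3}. These bases are the input for the T-duality determinations of the eight-derivative actions \cite{Tdual}; see \cite{GHS} for a recent summary. The method of \cite{GR} lists all couplings and all redundancies, and solves the resulting linear system by computer. To our knowledge, neither a basis nor its size is known beyond order $\alpha'^3$.

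A different approach counts operators by characters \cite{HLMM}. It has been applied to gravity and to a shift-symmetric scalar \cite{RSW}, and to four-graviton contact terms in any dimension \cite{CGG}. It gives an alternating sum, which differs from the true number by the higher homology of the total derivative. This correction is known in closed form for unitary conformal fields \cite{HLMM,RSW}, but the graviton and the two-form are not conformal in general $D$. For free $p$-forms the related cohomology was computed in form degree below $D-1$ in \cite{HKS}. In a recent count for eleven-dimensional supergravity, the absence of higher homology is stated as an assumption \cite{M8}. Moreover, a character does not say which couplings form a basis.

In this paper we prove that for the metric, $B$-field and dilaton the higher homology vanishes above four derivatives, in every $D\geq4$ and for the full nonlinear field equations. This has three consequences. The first is the exact formula \eqref{count} for the number of couplings at every order. The second is the all-order basis \eqref{basis}, which requires no linear system for the redundancies to be solved. The third is the number of couplings at order $\alpha'^4$, given in \eqref{final}. As in \cite{GR}, we consider gauge invariant couplings whose indices are contracted with the metric, so terms with the Levi-Civita tensor or with Chern--Simons forms are not included.

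The paper is organized as follows. In section 2 we remove the field redefinitions and Bianchi identities. In section 3 we find all relations among the total derivative terms. In section 4 we count the minimal couplings and construct the basis. In section 5 we evaluate the count through order $\alpha'^4$.

\section{Gauge invariant couplings at order $\alpha'^n$}

The sphere-level action in the string frame is $\sum_n\alpha'^n\int d^Dx\sqrt{-g}\,e^{-2\Phi}\mathcal{L}_n$, with
\begin{equation}
\mathcal{L}_0=R-\tfrac1{12}H^2+4v^2,\qquad v_\mu\equiv\nabla_\mu\Phi .
\end{equation}
The leading field equations are equivalent to
\begin{equation}\label{eom}
R_{\mu\nu}+2\nabla_\mu v_\nu=\tfrac14H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta},\qquad
\nabla^\mu H_{\mu\alpha\beta}=2v^\mu H_{\mu\alpha\beta},\qquad
\nabla^\mu v_\mu=2v^2-\tfrac1{12}H^2 .
\end{equation}
We call the number of derivatives the \emph{weight}. Thus $v$ and $H$ have weight 1 and the Riemann tensor has weight 2. The Lagrangian $\mathcal{L}_n$ is a scalar polynomial of weight $k=2n+2$ in these tensors and their covariant derivatives.

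We use the equivalence of \cite{GR}. Two Lagrangians are equivalent if they differ by $\mathcal{J}_n+\mathcal{K}_n$, where $\mathcal{J}_n=e^{2\Phi}\nabla_\mu(e^{-2\Phi}J^\mu)$ for a covariant polynomial $J^\mu$, and $\mathcal{K}_n$ is the contraction of the field equations with covariant polynomials $\delta g,\delta B,\delta\Phi$. A term containing derivatives of the field equations takes this form after integration by parts. We may therefore work in the algebra $\cA$ of polynomials in the orthonormal components of our tensors, modulo \eqref{eom} and all covariant derivatives of \eqref{eom}. The problem is algebraic, so we use Euclidean signature. We write $V$ for the vector representation of $O(D)$, and assume $D\geq4$.

Define three towers of tensors,
\begin{equation}\label{towers}
\Phi_j=[\nabla^j\Phi]\quad(j\geq1),\qquad H_j=[\nabla^jH]\quad(j\geq0),\qquad W_j=[\nabla^j{\rm Riem}]\quad(j\geq0).
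\end{equation}
The bracket is the orthogonal projection on the tensors which are totally traceless, are symmetric in the $j$ derivative indices, and have the index symmetries and Bianchi symmetries of the field in question. These are the irreducible representations of $O(D)$ with row lengths $(j)$, $(j+1,1,1)$ and $(j+2,2)$. In particular $\Phi_1=v$, and $W_0$ is the Weyl tensor. Let $M$ be the linear span of the components of \eqref{towers}. These are the usual building blocks for free fields \cite{HLMM,RSW}. We need the corresponding fact for the nonlinear equations:
\begin{equation}\label{free}
\cA=\Sym M,\qquad \nabla_\mu=P_\mu+(\text{terms which increase the number of factors}).
\end{equation}
Here $P_\mu$ is the derivation $P_\mu T_j=(T_{j+1})_\mu$, for $T=\Phi,H,W$.

To see that \eqref{towers} generate $\cA$, work modulo products of tensors of lower weight. Covariant derivatives then commute. The equations \eqref{eom} and the Bianchi identities say that $\nabla^j\Phi$, $\nabla^jH$ and the $j$-th derivative of
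\begin{equation}
R_{\mu\nu\rho\sigma}+\tfrac{2}{D-2}\left(g_{\mu\rho}\nabla_\nu v_\sigma-g_{\mu\sigma}\nabla_\nu v_\rho-g_{\nu\rho}\nabla_\mu v_\sigma+g_{\nu\sigma}\nabla_\mu v_\rho\right)
\end{equation}
equal their projections \eqref{towers}. Induction on the weight proves generation, and also the second part of \eqref{free}.

To see that there are no relations, we construct a formal power series solution on which \eqref{towers} take arbitrary values at $x=0$. Use the Einstein frame, and suppose that the field equations hold up to errors of degree $m-2$ in $x$. By the Noether identities, the leading errors in the metric and $B$ equations are divergence-free. The flat Laplacian is surjective on polynomials. Hence terms of degree $m$ cancel the errors, provided the de Donder and Lorenz gauge conditions can be restored by adding harmonic polynomials. Harmonic polynomials are dual to the ring $\cO=\mathbb{C}[p]/(p^2)$, and the two dual conditions are
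\begin{equation}
p_{(\mu}\xi_{\nu)}=0\ \Rightarrow\ \xi=0,\qquad p_{[\mu}\xi_{\nu]}=0\ \Rightarrow\ \xi\in\cO\,p,\qquad\text{for }\xi\in\cO\otimes V.
\end{equation}
They hold because $\cO$ is a domain of depth $D-1\geq2$. We can still add the homogeneous linearized solutions of degree $m$,
\[
\Phi\propto\Phi_m\cdot x^m,\qquad B_{\mu\nu}\propto x^\alpha(H_{m-1}\cdot x^{m-1})_{\alpha\mu\nu},\qquad h_{\mu\nu}\propto x^\alpha x^\beta(W_{m-2}\cdot x^{m-2})_{\mu\alpha\nu\beta}.
\]
They shift the generators of weight $m$ arbitrarily and leave those of lower weight unchanged. This proves \eqref{free}.

\section{Total derivative terms at order $\alpha'^n$}

Fix the weight $k$. Let $C_q$ be the space of covariant antisymmetric tensors of rank $q$ and weight $k-q$ with entries in $\cA$. If $\wedge^qV$ is given weight $q$, this is the weight $k$ part of $(\cA\otimes\wedge^qV)^{O(D)}$. The operator
\begin{equation}
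(\delta X)^{\mu_2\cdots\mu_q}=(\nabla_\mu-2v_\mu)X^{\mu\mu_2\cdots\mu_q}
\end{equation}
maps $C_q$ to $C_{q-1}$ and squares to zero. The independent couplings form the quotient $C_0/\delta C_1$. Let $\delta_0$ be the same operator with $\nabla_\mu-2v_\mu$ replaced by $P_\mu$. In this section we prove the following statement:
\begin{equation}\label{exact}
\text{For $k\geq5$, neither $\delta_0$ nor $\delta$ has homology in $C_q$ with $q\geq1$.}
\end{equation}
The bound on $k$ is sharp, since $H^{\mu\nu\rho}$ is a nontrivial cycle at $k=4$.

It is enough to treat $\delta_0$. Indeed, if $\delta X=0$, the part of $X$ with the fewest factors is $\delta_0$-closed. If this part is $\delta_0Y$, then $X-\delta Y$ begins with more factors. No term has more than $k$ factors, so the process ends.

From here to the end of the section we use complex coefficients. The space $M$ is a graded $\cO$-module, with $p_\mu$ acting as $P_\mu$. We first describe this module. Let $U=\{p^2=0,\ p\neq0\}$, and let $E=p^\perp/p$ be the bundle of transverse polarizations on $U$. Evaluating \eqref{towers} on linearized plane waves gives an $\cO$-linear map from $M$ to the sections of
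\[
E\otimes E=1\oplus\wedge^2E\oplus\Sym^2_0E .
\]
It takes weight to degree of homogeneity, and it is nonzero on each irreducible tensor.

We apply Bott's theorem \cite{Bott} to the quadric $U/\mathbb{C}^*$. Consider degree $d$ and a summand of $SO(D-2)$ highest weight $\nu$. If $(d,\nu)$ is dominant for $SO(D)$, the sections form an irreducible representation and the higher cohomology vanishes. If $(d,\nu)$ plus the Weyl vector is singular, all cohomology vanishes. For $d\geq1$ every case is dominant except $\Sym_0^2E$ with $d=1$, which is singular. (When one of the three bundles splits under $SO(D-2)$, a reflection exchanges its two parts.) Hence
\begin{equation}\label{bott}
M=\sH^0(U,E\otimes E)_{d\geq1},\qquad \sH^i(U,E\otimes E)_{d\geq1}=0\quad(i\geq1).
\end{equation}
In particular $M$ is torsion-free, and it is locally free on $U$.

Next consider the local cohomology $\sH^b_{\rm loc}(M)$ supported at $p=0$. By \eqref{bott} it vanishes for $b=0$, and for $b\geq1$ it equals $\sH^{b-1}(U,E\otimes E)_{d\leq0}$. We claim that
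\begin{equation}\label{loc}
\parbox{13cm}{$\sH^b_{\rm loc}(M)$ has only weights $\leq0$, and its part of weight $>4-D$ contains only representations which occur in tensors of rank $\leq b$.}
\end{equation}
The first half is already shown. For the second, note that $E$ is the cohomology on $U$ of the complex $\cO\xrightarrow{\,p\,}\cO\otimes V\xrightarrow{\,p\cdot\,}\cO$. So $E\otimes E$ is the cohomology of its tensor square $G$, whose terms are
\begin{equation}\label{monad}
G^{\pm2}=\cO,\qquad G^{\pm1}=\cO\otimes(V\oplus V),\qquad G^0=\cO\otimes(V\otimes V\oplus\mathbb{C}^2),
\end{equation}
with $G^i$ generated in weight $-i$. The only higher cohomology of $\cO$ on $U$ is $\sH^{D-2}$, in weights $\leq2-D$. Therefore
\begin{equation}\label{hyper}
\sH^i(U,E\otimes E)=\sH^i(G)\qquad\text{in weights}>4-D .
\end{equation}
In weights $\leq0$, the spaces $G^1$ and $G^2$ contain only tensors of rank $\leq2$. This proves \eqref{loc} for $b\geq2$. A cycle of weight $\leq0$ in $G^0$ consists of two constants and a constant matrix $X$ with $Xp$ a fixed multiple of $p$. So $X$ is a multiple of the identity, which proves \eqref{loc} for $b=1$.

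We now prove \eqref{exact}. The operator $\delta_0$ preserves the number $r$ of factors, and $r=0$ contributes nothing for $q\geq1$. Since $\Sym^rM$ is a direct summand of $N=M^{\otimes r}$, we may consider $N\otimes\wedge^\bullet V$ instead. This is the Koszul complex of the $D$ components of $P=p_1+\cdots+p_r$. The long exact sequence of local cohomology shows that its homology in degree $q$ is assembled from subquotients of
\begin{equation}\label{two}
\sH^i(\Omega,\mathcal{Z}_{q+i})\quad(i\geq0)\qquad\text{and}\qquad \wedge^{q+b}V\otimes\sH^b_{\rm loc}(N)\quad(b\geq0).
\end{equation}
Here $\Omega$ is the complement of the point $p_1=\cdots=p_r=0$, local cohomology is supported at this point, and $\mathcal{Z}_j$ is the $j$-th Koszul homology sheaf on $\Omega$. We show that for $q\geq1$ neither space has an invariant of weight $k\geq5$.

\emph{The first space in \eqref{two}.} For $r=1$ we have $P\neq0$ on $\Omega$, so all $\mathcal{Z}_j$ vanish.

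For $r\geq3$ we use the depth criterion: the positive-degree Koszul homology of $D$ elements vanishes if the module has depth $\geq D$ at every prime containing them \cite[1.2.10, 1.6.17]{BH}. Take an irreducible subvariety of $\{P=0\}\cap\Omega$ on which exactly $c$ of the null momenta are generically nonzero. Necessarily $c\geq2$. In the smooth variety $U^c$, the set $P=0$ has codimension $D$ wherever two momenta are not parallel, because then $p_i^\perp+p_j^\perp=V$. The subset on which all are parallel has codimension $(c-1)(D-2)+1$. This is $D-1$ for $c=2$ and at least $D$ for $c\geq3$. The factors with nonzero momentum are locally free, so they contribute the codimension to the depth. Each of the other $r-c$ factors contributes at least 1, because $M$ is torsion-free. The depth is thus at least $D$, and $\mathcal{Z}_j=0$ for $j\geq1$.

For $r=2$, the equations $P=0$ cut out the smooth subvariety $p_2=-p_1$ of $U^2$, of codimension $D-1$. The one excess equation is accounted for by the relation $(p_1-p_2)\cdot P=0$, which is invariant and has weight 2. So $\mathcal{Z}_j=0$ for $j\geq2$, and $\mathcal{Z}_1$ is $E^{\otimes4}$ with its weight shifted by 2. A boost which rescales $p$ acts trivially on $p^\perp/p$, so an invariant section of $E^{\otimes4}$ has degree zero. Hence invariants occur only at $k=2$.

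\emph{The second space in \eqref{two}.} By the K\"unneth formula, $\sH^b_{\rm loc}(N)$ is a sum of products $\bigotimes_i\sH^{b_i}_{\rm loc}(M)$ with $\sum b_i=b$. If some factor has weight $\leq4-D$, then \eqref{loc} gives
\[
k\leq(q+b)+4-D\leq4 .
\]
Otherwise, by \eqref{loc}, the product contains only representations found in tensors of rank $\leq b$. Such tensors do not contain $\wedge^{q+b}V$, because $e_1\wedge\cdots\wedge e_{q+b}$ is odd under $q+b>b$ different coordinate reflections. So there is no invariant, and \eqref{exact} is proved.

\section{Minimal couplings at order $\alpha'^n$}

Let $n\geq2$ and $k=2n+2$. By \eqref{exact}, the number of independent couplings is
\begin{equation}\label{euler}
N_n=\dim C_0/\delta C_1=\dim C_0/\delta_0C_1=\sum_q(-1)^q\dim C_q .
\end{equation}
Let $t$ count the weight and let $\gamma\in O(D)$. The alternating sum of the characters of $\wedge^qV$ is $\det(1-t\gamma)$. The polynomials in the generator $v$ have character $1/\det(1-t\gamma)$. These two factors cancel. Therefore $N_n$ equals the number of algebraic invariants of weight $k$ in the tensors \eqref{towers} \emph{with $v$ left out}. All our maps commute with $B\to-B$, so the same holds for the even and odd couplings separately.

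The character of $M$ follows from \eqref{bott}, \eqref{monad} and \eqref{hyper}, and $B\to-B$ acts by exchanging the two factors of $G$. The characters of the generators other than $v$, without and with this exchange, are
\begin{align}
f^+(t,\gamma)&=\left\{\frac{(1-t^2)(\tr\gamma-t-t^{-1})^2}{\det(1-t\gamma)}\right\}_{>0}-t\tr\gamma,\nn\\
f^-(t,\gamma)&=\left\{\frac{(1-t^2)(\tr\gamma^2-t^2-t^{-2})}{\det(1-t\gamma)}\right\}_{>0}-t\tr\gamma,
\end{align}
where the braces keep the positive powers of $t$. Put $F^\pm_m=f^\pm(t^m,\gamma^m)/m$ for odd $m$, and $F^\pm_m=f^+(t^m,\gamma^m)/m$ for even $m$. With the normalized Haar measure, we obtain for all $n\geq2$ and $D\geq4$
\begin{equation}\label{count}
\boxed{\ N_n^{\rm even}\pm N_n^{\rm odd}=\text{coefficient of $t^{2n+2}$ in }\ Z^\pm=\int_{O(D)}d\gamma\,\exp\sum_{m\geq1}F^\pm_m\ }
\end{equation}

The invariants without $v$ have the right number, but this does not show that they are independent modulo total derivatives. To obtain a basis we shift the tensors. For a real number $\lambda\neq0$ and $T=\Phi,H,W$, define
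\begin{equation}\label{hat}
\hat T_j=\sum_{i=0}^j\binom ji\lambda^i\,[\,v^{\otimes i}\otimes T_{j-i}\,],\qquad\text{with the convention }\Phi_0\equiv-1/\lambda .
\end{equation}
The factors of $v$ carry derivative indices. Then $\hat\Phi_1=0$, and the first few tensors are
\begin{align}
&\hat H_0=H,\qquad \hat H_1=[\nabla H+\lambda vH],\qquad \hat W_0=W_0,\qquad \hat W_1=[\nabla W_0+\lambda vW_0],\nn\\
&\hat\Phi_2=[\nabla v+\lambda vv],\qquad \hat\Phi_3=[\nabla\nabla v+3\lambda v\nabla v+2\lambda^2vvv].
\end{align}
Let $I_1,\dots,I_{N_n}$ be any basis of the $O(D)$-invariant polynomials of weight $2n+2$ in independent tensors of the types \eqref{towers} other than $v$. We claim that the minimal couplings can be written as
\begin{equation}\label{basis}
\boxed{\ \mathcal{L}_n=\sum_{i=1}^{N_n}c_i\,I_i\big(\hat H_0,\hat H_1,\dots;\ \hat W_0,\hat W_1,\dots;\ \hat\Phi_2,\hat\Phi_3,\dots\big)\ }
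\end{equation}
That is, every Lagrangian is equivalent to \eqref{basis} for exactly one choice of the $c_i$. For given $n\geq2$ and $D\geq4$ this holds for all but finitely many $\lambda$. For transcendental $\lambda$, such as $\lambda=\pi$, it holds for all these $n$ and $D$ at once.

The proof borrows from the conformal case the idea that primaries complement total derivatives \cite{HLMM}, with the dilaton in the role of a compensator. We need only a lowering operator, not a conformal algebra. For a constant vector $a$, define a derivation of $\cA$ by
\begin{equation}
K_aT_j=j\,[\,a\otimes T_{j-1}],\qquad\text{except that } K_av=0 .
\end{equation}
On the components of $T_j$ take $j!$ times the standard inner product, and extend it to the Fock inner product on $\Sym M$. Then $K_a$ is the adjoint of $a\cdot P$. So $K:C_0\to C_1$ is the adjoint of $\delta_0$, and positivity gives
\begin{equation}\label{split}
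C_0=\ker K\oplus\delta_0C_1,\qquad \dim\ker K=N_n ,
\end{equation}
where the dimension follows from \eqref{euler}.

Now set $K^\lambda_a=K_a-\lambda^{-1}a\cdot\pa/\pa v$. With the convention for $\Phi_0$ in \eqref{hat}, the rule $K_a^\lambda T_j=j[a\otimes T_{j-1}]$ has no exception. A bracket inside another bracket can be dropped, since the outer one projects on a smaller space. Hence
\begin{equation}
K_a^\lambda\hat T_j=\sum_{i=0}^{j-1}\lambda^i\left\{(j-i)\binom ji-(i+1)\binom j{i+1}\right\}[\,a\otimes v^{\otimes i}\otimes T_{j-i-1}]=0 .
\end{equation}
The change of variables \eqref{hat} is triangular, so $v$ and the nonzero $\hat T_j$ generate $\cA$ freely. In these variables $K^\lambda=-\lambda^{-1}\pa/\pa v$. Therefore the kernel of $K^\lambda$ in $C_0$ is exactly the space \eqref{basis}, and it has dimension $N_n$.

It remains to show that this kernel complements $\delta C_1$. Put $\lambda=\epsilon^{-2}$ and conjugate by the automorphism which multiplies every generator \eqref{towers} by $\epsilon$. By \eqref{free},
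\begin{equation}
\delta\ \longrightarrow\ \delta_0+O(\epsilon),\qquad K^\lambda\ \longrightarrow\ K-\epsilon\,\pa/\pa v .
\end{equation}
Both families are polynomial in $\epsilon$. The first, as a map $C_1\to C_0$, has the same rank for all $\epsilon$ including $\epsilon=0$, by \eqref{euler}. The second has a kernel of dimension $N_n$ for all $\epsilon$ including $\epsilon=0$, by \eqref{split}. So the image of the first and the kernel of the second vary continuously. They are complementary at $\epsilon=0$, and hence for small $\epsilon$.

Thus \eqref{basis} is a basis for large $\lambda$. Finally, choose the $I_i$ and a basis of $\delta C_1$ with rational coefficients. Their joint determinant in $C_0$ is a polynomial in $\lambda$ with rational coefficients, and we have shown that it is not identically zero. Its roots are finitely many algebraic numbers, which proves the claim.

For example, at order $\alpha'^2$ and in large $D$, the terms of \eqref{basis} without $H$ are the two contractions of $\hat W_0^3$ and the unique contractions of
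\[
\hat W_0^2\hat\Phi_2,\qquad \hat W_0\hat\Phi_2^2,\qquad \hat\Phi_2^3,\qquad \hat W_1^2,\qquad \hat\Phi_3^2 .
\]
This agrees with the 7 couplings of gravity and dilaton quoted in \cite{GR}.

\section{Minimal couplings at order $\alpha'^4$}

We first show that \eqref{count} does not depend on $D$ when $D\geq2n+4$. The coefficient of $t^j$ in $f^\pm$ is a $D$-independent symmetric function of the eigenvalues of $\gamma$. For $j=1$ it is the character of $\wedge^3V$ up to sign, and for $j\geq2$ its degree is at most $j+2\leq2j$. So the coefficient of $t^k$ in the integrand is a sum of characters of $\Sym^m\wedge^3V$ times symmetric functions of degree at most $2(k-m)$.

A Young diagram in $\Sym^m\wedge^3$ has at most $2m+4$ boxes in its first two columns. This is because its transpose occurs in $\wedge^m\Sym^3$ \cite{Mac}, and there are only four cubic monomials in two variables. Every Schur function in the integrand therefore has at most $2k+4$ boxes in these columns. The integral of a Schur function over $O(D)$ is 1 if it has at most $D$ rows, all of even length, and is 0 otherwise \cite{Mac}. The diagrams with even rows which occur here have at most $k+2=2n+4$ rows, which proves the statement.

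In this range we may let $D\to\infty$. The traces $x_j=\tr\gamma^j$ then have the moments of independent Gaussian variables of variance $j$, with mean 1 for even $j$ and 0 for odd $j$ \cite{DS}. Similar Gaussian integrals are used to count graphs \cite{GK}. We perform the averages by hand, in four steps, as formal series in $s=t^2$ through order $s^5$. Write $x=x_1$, $y=x_2$ and
\begin{gather}
\omega=\sum_{j=3,5,\dots}\frac{x_jt^{j-2}}j,\qquad L=\sum_{j\geq2}\frac{x_{2j}s^{j-2}}j,\qquad \ell=\frac y2+\frac{sL}2+\omega,\nn\\
\phi(t,x,\ell)=\big\{(1-t^2)(x-t-t^{-1})^2e^{tx+t^2\ell}\big\}_{>0}-tx ,
\end{gather}
where $\ell$ is held fixed inside the braces. Since $1/\det(1-t\gamma)=e^{tx+s\ell}$, we have
\begin{align}
F_1^+&=\phi(t,x,\ell)+\ell-\tfrac12y,\qquad\qquad F_2^\pm=\tfrac12\phi(s,y,L)+\tfrac12L-\tfrac14x_4,\nn\\
F_1^-&=(1-s)(y-s-s^{-1})e^{tx+s\ell}+\tfrac12(x^2-y)+(t^{-1}-t)x+s^{-1}-1 .\label{F12}
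\end{align}

\emph{Step 1: the average over $x$.} This variable appears only in $F_1^\pm$. For $F^-_1$ the term $x^2/2$ cancels the Gaussian weight, and what is left is Euler's integral for the Gamma function at $s^{-1}-1$. Stirling's series gives
\begin{align}\label{minus}
\log\langle e^{F_1^-}\rangle_x={}&-(1-s)\ell-\tfrac12y-\tfrac{1-s}s\log(1-sy+s^2)\nn\\
&+\tfrac7{12}s+\tfrac13s^2+\tfrac{89}{360}s^3+\tfrac15s^4+\tfrac{211}{1260}s^5 .
\end{align}
For $F_1^+$, put $\xi=tx-s$, $\sigma=s(\ell+1)$, $h=se^{-\sigma}/(1-s)$ and $z=(1-s)(1-e^\sigma)/s$. Then
\begin{gather}
\Psi(\ell)\equiv\log\langle e^{\phi}\rangle_x=-\ell-1-s-\tfrac12\log(1-s)-\tfrac12\sigma-z+w(z),\label{Psi}\\
e^{w(z)}=\int\frac{d\xi}{\sqrt{2\pi h}}\exp\left(\frac{(1-\xi)^2e^\xi+\xi-1}h+z\xi\right),\nn
\end{gather}
where the integral is expanded around $\xi=0$. Integration by parts in $\xi$, and differentiation in $h$, give
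\begin{align}
w(z)-w(z-1)&=\log(1+hz-h)-\log\big(1-w''(z)-w'(z)^2\big),\nn\\
h^2\pa_hw(-1)&=1-\frac h2-w'(-1)-(1-h)\left(\frac{2-2w'(0)}{1-w''(0)-w'(0)^2}-1\right).
\end{align}
Write $w=\sum_{j\geq1}h^jw_j$. The first equation determines the polynomials $w_j$ recursively up to constants, and the second fixes the constants:
\begin{align}
w_1&=\tfrac12z^2+\tfrac12z+\tfrac56,\qquad\qquad w_2=\tfrac16z^3+\tfrac74z^2+\tfrac{16}3z+7,\nn\\
w_3&=\tfrac13z^4+\tfrac92z^3+\tfrac{169}6z^2+\tfrac{1073}{12}z+\tfrac{58417}{480},\nn\\
w_4&=\tfrac{19}{30}z^5+\tfrac{329}{24}z^4+\tfrac{4811}{36}z^3+\tfrac{5901}8z^2+\tfrac{3286973}{1440}z+\tfrac{905717}{288},\\
w_5&=\tfrac{133}{90}z^6+\tfrac{2623}{60}z^5+\tfrac{29077}{48}z^4+\tfrac{179825}{36}z^3+\tfrac{4113711}{160}z^2+\tfrac{6227257}{80}z+\tfrac{3254950891}{30240}.\nn
\end{align}
Substitution in \eqref{Psi} gives
\begin{align}\label{plus}
\Psi={}&s\big(\ell^2-\tfrac23\big)+s^2\big(\ell^2-\tfrac{25}6\ell+\tfrac{35}{12}\big)+s^3\big(\tfrac12\ell^4-\tfrac{13}3\ell^3+\tfrac{247}{12}\ell^2-\tfrac{641}{12}\ell+\tfrac{9259}{160}\big)\nn\\
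&+s^4\big(-\ell^5+16\ell^4-\tfrac{367}3\ell^3+\tfrac{2155}4\ell^2-\tfrac{970003}{720}\ell+\tfrac{271189}{180}\big)\\
&+s^5\big(\tfrac83\ell^6-\tfrac{301}5\ell^5+\tfrac{7931}{12}\ell^4-\tfrac{26387}6\ell^3+\tfrac{13272077}{720}\ell^2-\tfrac{16437119}{360}\ell+\tfrac{1565285683}{30240}\big).\nn
\end{align}

\emph{Step 2: the terms with $m\geq3$.} They do not contain $x$ or $y$, and they enter only through
\begin{equation}\label{Gdef}
\Gamma^\pm(a,\kappa)=\log\Big\langle\exp\Big(\pm a\omega+\tfrac12\kappa L-\tfrac14x_4+\sum_{m\geq3}F_m^\pm\Big)\Big\rangle .
\end{equation}
The linear terms shift the means to $\langle x_j\rangle=\pm at^{j-2}$ for odd $j$, $\langle x_4\rangle=\kappa$, and $\langle x_{2j}\rangle=1+\kappa s^{j-2}$ for $j\geq3$. Since $F_m=O(t^m)$, only the first three cumulants of $\sum F_m$ are needed. In the result below, a pair $\{\cdot\,;\cdot\}$ gives the values for the upper and the lower sign. The coefficient of $s^5$ is given at $a=\kappa=1$, which is all we need. The source of each line is shown on the right.
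\begin{align}
\Gamma^\pm={}&\tfrac{\kappa^2-1}8+a^2\big(\tfrac s6+\tfrac{s^3}{10}\big)+\kappa\big(\tfrac s6+\tfrac{s^2}8+\tfrac{s^3}{10}+\tfrac{s^4}{12}\big)+\kappa^2\big(\tfrac{s^2}{12}+\tfrac{s^4}{16}\big)+\tfrac{s^5}7&&\text{linear terms}\nn\\
&+\tfrac a3s^2+\big(\tfrac{a^3}{18}-\tfrac{a\kappa}6+\{\tfrac{37}{18};\tfrac{25}{18}\}\big)s^3+\{\tfrac{9a^2-\kappa}6;\tfrac{3a^2+\kappa}6\}s^4+\{\tfrac{427}{36};\tfrac1{36}\}s^5&&F_3\nn\\
&+\big(\tfrac{\kappa^3}{24}+\tfrac{3\kappa}8+\tfrac1{12}\big)s^2+\big(\tfrac{\kappa^4}{12}+\tfrac{23\kappa^2}{16}-\tfrac\kappa{12}+\tfrac{23}8\big)s^4&&F_4\nn\\
&+\tfrac{2a}5s^4+\{\tfrac{37}{10};\tfrac{17}{10}\}s^5&&F_5\nn\\
&+\tfrac12s^3+\tfrac{\kappa+1}2s^4+\tfrac7{12}s^5&&F_6,F_8,F_{10}\nn\\
&-\{\tfrac12;\tfrac23\}s^5&&\text{mixed}\nn
\end{align}
The last line is the sum of the covariances between $F_3$, $F_4$ and $F_6$. The terms $F_7$ and $F_9$ do not contribute at this order.

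\emph{Step 3: the average over all $x_j$ with $j\geq3$.} The terms linear in $\omega$ and $L$ which are displayed in \eqref{F12} and \eqref{minus} have the form \eqref{Gdef}, with $(a,\kappa)=(1,1+s)$ for $Z^+$ and $(a,\kappa)=(1-s,1-s+s^2)$ for $Z^-$. The remaining dependence on $\omega$ and $L$ is in the factor $e^{\phi(s,y,L)/2}$, multiplied by $e^{\Psi(\ell)}$ in the case of $Z^+$. We apply $\exp\Gamma^\pm(a\pm\pa_\omega,\kappa+2\pa_L)$ to this factor, set $\omega=L=0$, and include the rest of \eqref{minus} for $Z^-$. This gives $Z^\pm=\langle\exp\sum_js^ju_j^\pm(y)\rangle_y$, where
\begin{align}
12u_1^+&=y^3+3y^2-3y-1,\qquad\qquad 48u_2^+=5y^4-92y+223,\nn\\
480u_3^+&=22y^5+15y^4-380y^3+2330y^2-12530y+29003,\nn\\
1440u_4^+&=19y^6-45y^5+1170y^4-21890y^3+191925y^2-953649y+2146240,\nn\\
10080u_5^+&=29y^7+420y^6-20265y^5+416045y^4-5493005y^3\nn\\
&\quad+45996216y^2-227505775y+515589815,\\[2mm]
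12u_1^-&=y^3+6y^2-9y-4,\qquad\qquad 48u_2^-=5y^4+16y^3-36y^2-44y+111,\nn\\
240u_3^-&=11y^5+60y^4-140y^3-230y^2+5y+374,\nn\\
1440u_4^-&=19y^6+288y^5-630y^4-1460y^3+1305y^2+2136y+13312,\nn\\
10080u_5^-&=29y^7+1680y^6-3318y^5-10255y^4+18025y^3\nn\\
&\quad+16716y^2-72940y-54685 .
\end{align}

\emph{Step 4: the average over $y$.} The moments obey $\langle y^{j+1}\rangle=\langle y^j\rangle+2j\langle y^{j-1}\rangle$. The seven terms at order $s^5$ have the averages
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccc}
&u_5&u_1u_4&u_2u_3&\frac12u_1^2u_3&\frac12u_1u_2^2&\frac16u_1^3u_2&\frac1{120}u_1^5\\\hline
Z^+&\frac{472093}{12}&\frac{24257}{48}&\frac{6113}{18}&\frac{7235}{36}&\frac{55441}{144}&\frac{2207}4&\frac{1154}9\\
Z^-&\frac{233}{20}&\frac{5597}{48}&\frac{32611}{144}&\frac{68417}{144}&\frac{266665}{288}&\frac{101363}{72}&\frac{168203}{480}
\end{array}
\]
Both rows sum to integers, as they must. Including the lower orders,
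\begin{align}
Z^+&=1+s+8s^2+73s^3+1349s^4+41452s^5+\cdots,\nn\\
Z^-&=1+s+8s^2+47s^3+395s^4+3514s^5+\cdots .
\end{align}
By \eqref{count}, the numbers of independent couplings are
\begin{equation}\label{final}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
\text{order}&\alpha'^2&\alpha'^3&\alpha'^4\\\hline
\text{even}&60&872&\mathbf{22483}\\
\text{odd}&13&477&\mathbf{18969}\\\hline
\text{valid for}&D\geq8&D\geq10&D\geq12
\end{array}
\end{equation}
The first two columns agree with the computer calculations of \cite{GR,G3,Godd2,Godd3}. They also show that no dimension-dependent identity reduces those bases in ten dimensions. The coefficient of $s^2$ lies outside the range of \eqref{exact}, but it too agrees with \cite{MT}. The last column is new. In particular, the ten-derivative action of the bosonic string in $D=26$ is specified by the 22483 coefficients of the even terms in \eqref{basis}.

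For $D<2n+4$ the basis \eqref{basis} and the formula \eqref{count} remain valid, but the integral must be done at finite $D$. We have not evaluated it at order $\alpha'^4$ for $D=10$, where the numbers in \eqref{final} are upper bounds. Finding the values of the $c_i$ in a given string theory, from amplitudes or from T-duality, is a separate problem which we do not address here.

\end{document}
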